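\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\D{\partial}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\bH{\mathbf{H}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Large variations solutions of the ferromagnetism equations:\\[3pt]
arbitrary times and discontinuous initial data}

\medskip
Claude. Autonomous unpublished manuscript
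\end{center}

\begin{abstract}
We study the Landau-Lifschitz equations, as the exchange coefficient $\eps^2$ tends to zero, near a solution of the limit system which jumps across a surface. Gu\`es and Sueur approximated such a solution at the rate $\eps^{1/2}$, for a short time and with specially built initial data. We obtain this rate with smooth solutions on every bounded time interval, for every jump, and it is optimal in the energy norm. If the angle of the jump is everywhere less than $\pi$, we obtain it for the Cauchy problem with the discontinuous datum itself. A single point where the angle is $\pi$ can rule out such smooth solutions. We also prove that all weak solutions with well prepared data converge, even if the limit is only measurable.
\end{abstract}

\section{Introduction}

In the model of Landau and Lifschitz \cite{LL}, the state of a ferromagnet is a field $u(t,x)$ with values in the unit sphere $\Sp$. The body occupies a smooth bounded open set $\Omega\subset\R^3$ with boundary $\Gamma$. With the notation $A_uh:=u\wedge h-u\wedge(u\wedge h)$, the equations are
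\begin{equation}\label{LL}
\D_tu^\eps=A_{u^\eps}\big(\cH(u^\eps)+\eps^2\Delta u^\eps\big),\quad |u^\eps|=1\ \text{ in }\Omega,\qquad \D_{\bf n}u^\eps=0\ \text{ on }\Gamma .
\end{equation}
The demagnetizing field $\cH(u)$ is the restriction to $\Omega$ of $\bH\overline u$, where $\bH:=-\nabla\Delta^{-1}\dv$ and $\overline u$ is the extension of $u$ by zero. Dropping the exchange term gives the limit system
\begin{equation}\label{LL0}
\D_tu^0=A_{u^0}\cH(u^0),\quad |u^0|=1\ \text{ in }\Omega,\qquad u^0|_{t=0}=u_0 .
\end{equation}
For regular $u^0$ the limit $\eps\to0$ was justified by Carbou, Fabrie and Gu\`es \cite{CFG1}; see also \cite{Sa,CFG2}.

Gu\`es and Sueur \cite{GS} considered discontinuous limits. Let $\Sigma=\{\Psi=0\}\subset\Omega$ be a smooth closed surface, where $\Psi$ is the signed distance near $\Sigma$, and let $\Omega_\pm=\Omega\cap\{\pm\Psi>0\}$. Let $H^\infty_\Sigma$ be the space of functions which are smooth up to the boundary in $\Omega_+$ and in $\Omega_-$. By \cite[Theorem 1.1]{GS}, a unit datum $u_0\in H^\infty_\Sigma$ generates a unique solution $u^0\in C^\infty(\R,H^\infty_\Sigma)$ of \eqref{LL0}. The main theorem of \cite{GS} gives \emph{some} $T>0$ and smooth solutions of \eqref{LL}, whose initial values are not prescribed, such that
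$$\|u^\eps-u^0\|_{L^2([0,T]\times\Omega)}\le C\eps^{1/2}.$$
The time $T$ is limited by the lifespan of a nonlinear layer profile, whose global existence is left open there. For long times, a remark in \cite{GS} announces the rates $\eps^s$ with $s<\frac12$. We know of no later improvement.

Our first theorem removes the restriction on $T$ with no loss in the rate. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\begin{theorem}\label{thA}
Let $u^0\in C^\infty(\R,H^\infty_\Sigma)$ solve \eqref{LL0}. There is a family $(u^\eps)$ of solutions of \eqref{LL} with the following property. For every $T>0$ there are $\eps_T,C_T>0$ such that, for $\eps\le\eps_T$, one has $u^\eps\in C^\infty([0,T]\times\overline\Omega)$ and, for $0\le t\le T$,
\begin{equation}\label{rateA}
\|u^\eps(t)-u^0(t)\|+\eps\|\nabla u^\eps(t)\|\le C_T\,\eps^{1/2},\qquad \eps\|\nabla u^\eps(t)\|_\infty\le C_T .
\end{equation}
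\end{theorem}

One would most like to impose $u^\eps|_{t=0}=u_0$, although this datum has infinite exchange energy. The closest results are those of Guti\'errez and de Laire \cite{GL1,GL2}, in the whole space and without the field $\cH$. They solve the Cauchy problem for data which are small in BMO, hence for small jumps. In one dimension they also reach any given angle in $]0,\pi[$ by self-similar solutions, provided that the damping sufficiently dominates the precession. In \eqref{LL} these two effects have equal coefficients.

Our second theorem has no smallness assumption. We denote by $u_0^\pm$ the traces of $u_0$ on $\Sigma$ from $\Omega_\pm$.

\begin{theorem}\label{thB}
Let $u^0\in C^\infty(\R,H^\infty_\Sigma)$ solve \eqref{LL0}. Assume that on each component of $\Sigma$
\begin{itemize}
\item[(a)] either $u_0^+\neq-u_0^-$ at every point,
\item[(b)] or $u_0^+=-u_0^-$ at every point and $u_0^+$ has degree zero.
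\end{itemize}
There is a family $(u^\eps)$ of solutions of \eqref{LL} such that $u^\eps(t)\to u_0$ as $t\to0$, in $L^2(\Omega)$ and locally uniformly in $\overline\Omega\setminus\Sigma$, with the following property. For every $T>0$ there are $\eps_T,C_T>0$ such that, for $\eps\le\eps_T$, one has $u^\eps\in C^\infty(]0,T]\times\overline\Omega)$ and, for $0<t\le T$,
\begin{equation}\label{rateB}
t^{-1/4}\|u^\eps(t)-u^0(t)\|+t^{1/4}\eps\|\nabla u^\eps(t)\|\le C_T\,\eps^{1/2},\qquad \eps\sqrt t\,\|\nabla u^\eps(t)\|_\infty\le C_T .
\end{equation}
\end{theorem}

The rate cannot be improved, and the hypothesis on the jump cannot be dropped.

\begin{proposition}\label{sharp}
(i) If $u^0(t)$ is not continuous across $\Sigma$, there is $c>0$, locally uniform in $t$, such that $\|g-u^0(t)\|\,(1+\|\nabla g\|)\ge c$ for all $g\in H^1(\Omega;\Sp)$.

(ii) If $u_0^+$ and $u_0^-$ have different degrees on some component of $\Sigma$, no continuous map $u:\,]0,T]\times\Omega\to\Sp$ tends to $u_0$ locally uniformly in $\Omega\setminus\Sigma$ as $t\to0$.
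\end{proposition}

\begin{proof}
(i) The jump of $u^0(t)$ is also the jump of $u^0(t)-g$. By the trace inequality in $\Omega_\pm$, its norm in $L^2(\Sigma)$ is at most $C\|g-u^0(t)\|^{1/2}(1+\|\nabla g\|)^{1/2}$.

(ii) Fix a small $\delta>0$ and consider the two surfaces parallel to that component at distance $\delta$. For small $t$, the restrictions of $u(t)$ to them have the degrees of $u_0^+$ and $u_0^-$. But these restrictions are homotopic through the intermediate parallel surfaces.
\end{proof}

By (i), the left side of the first inequality in \eqref{rateA} is at least $2\sqrt{c\eps}-\eps$ for any family. Moreover any family with exchange energy $O(\eps)$, in particular ours, stays at $L^2$ distance at least $c'\eps^{1/2}$ from $u^0(t)$.

For (ii), let $\Sigma$ be the unit sphere, with $u_0=e_3$ inside and $u_0=x/|x|$ outside. The traces are opposite at one point only, and the conclusion of Theorem \ref{thB} is false. In this example no continuous unit profile joins the two traces, so Theorem \ref{thA} needs more than a global layer profile. Since $\deg(-u_0^+)=-\deg u_0^+$, (ii) also shows that the degree condition in (b) is necessary.

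Our third theorem concerns arbitrary weak solutions. A \emph{weak solution} of \eqref{LL} is a field $u\in L^\infty(0,T;H^1(\Omega;\Sp))$ with $\D_tu\in L^2(]0,T[\times\Omega)$ which has two properties. First, for almost every $t$ and all $\phi\in H^1(\Omega)$,
\begin{equation}\label{weak}
\int_\Omega\big(\D_tu+u\wedge\D_tu-2u\wedge\cH(u)\big)\cdot\phi=-2\eps^2\sum_i\int_\Omega(u\wedge\D_iu)\cdot\D_i\phi .
\end{equation}
Second, $E(t):=\eps^2\|\nabla u(t)\|^2+\|\bH\overline u(t)\|^2_{L^2(\R^3)}$ satisfies $E(t)+\int_0^t\|\D_tu\|^2\le E(0)$ for all $t$. Such solutions exist for all data in $H^1(\Omega;\Sp)$ \cite{AS,CF1}.

\begin{theorem}\label{thC}
Let $u_0:\Omega\to\Sp$ be measurable and let $u^0\in W^{1,\infty}(0,T;L^2(\Omega))$ solve \eqref{LL0}. Let $0<\eps\le1$, let $u^\eps$ be any weak solution, and put
$$D(t):=\|u^\eps(t)-u^0(t)\|^2+\eps^2\|\nabla u^\eps(t)\|^2 .$$
(i) If $\cH(u^0)$ is bounded, then $D(t)\le C\,(D(0)+\eps^2)$ on $[0,T]$, where $C$ depends only on $\Omega$, $T$ and $\|\cH(u^0)\|_\infty$.

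\noindent(ii) In all cases, if $D(0)+\eps^2\le1$, then $D(t)\le e^{1+Ct}\,(D(0)+\eps^2)^{\exp(-Ct)}$, where $C$ depends only on $\Omega$.
\end{theorem}

\begin{remark}
Let $g$ be a mollification of $u_0$. Projecting $g$ on $\Sp$ from a well chosen point of $B(0,\frac12)$, by the averaging argument of \cite{HKL}, gives $\tilde g\in H^1(\Omega;\Sp)$ with $|\tilde g-u_0|\le C|g-u_0|$ and $\|\nabla\tilde g\|\le C\|\nabla g\|$. So there are data with $D(0)\to0$ for every measurable $u_0$, and data with $D(0)=O(\eps)$ for every $u_0\in BV$. For $u_0\in H^\infty_\Sigma$, all weak solutions issued from the latter converge at the rate $\eps^{1/2}$ on every $[0,T]$.
\end{remark}

\begin{remark}
The layer equation \eqref{layer} comes from \cite{GS} and the self-similar solutions come from \cite{GL1}. Relative energies were used for weak-strong uniqueness, at fixed $\eps$, in \cite{DS,DIP}. The passage to unbounded fields in Theorem \ref{thC} is Yudovich's argument \cite{Y}. Perturbing a large self-similar solution under a bound on its growth exponent is in the spirit of \cite{JS}.
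\end{remark}

\begin{remark}
Some questions are not settled here. When (a) and (b) fail, we do not know whether equality of the degrees suffices for Theorem \ref{thB}, or whether a discontinuous solution issued from $u_0$ always exists. We do not know whether the loss in Theorem \ref{thC}(ii) really occurs. We make no uniqueness claim in Theorem \ref{thB}.
\end{remark}

\section{Asymptotic analysis}

We begin with some notations. Let $S=\Gamma\cup\Sigma$ and $d(x)=\mathrm{dist}(x,S)$. Fix $d_0\in\,]0,1]$ such that $\{d<3d_0\}$ is a tubular neighborhood of $S$, in which $|\Psi|=d$ near $\Sigma$. There we let $\sigma(x)\in S$ be the nearest point to $x$. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\zeta=1-\chi(d/d_0)$. We write $\|f\|_{1/2}$ for the sum of the norms of $f$ in $C^{1/2}(\overline{\Omega}_\pm)$, and $[f]_{1/6}$ for the H\"older seminorm of order $\frac16$. The projection on $u^\perp$ is denoted by $P_u$. For $|u|=1$,
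$$A_u=(I+u\wedge)P_u,\qquad h\cdot A_uh=|P_uh|^2=\tfrac12|A_uh|^2 .$$

For $x_0\in\overline\Omega$ and $0<r\le1$ we use the weights and norms
$$\omega=\omega_{x_0,r}=\Big(1+\frac{|x-x_0|^2}{r^2}\Big)^{-5/4},\qquad \|f\|_\omega^2=\int\omega|f|^2,\qquad N_r(f)=\sup_{x_0}\,r^{-3/2}\|f\|_{\omega_{x_0,r}} .$$
For $r=1$ this norm is equivalent to $\|\cdot\|$ on $\Omega$. Summing over dyadic balls, one finds
\begin{equation}\label{weights}
|\nabla\omega|\le\frac{2\omega}r,\qquad\int_\Omega\omega\le Cr^{5/2},\qquad\int_\Omega\omega\,e^{-d/\delta}\le C\delta r^2\quad(0<\delta\le r).
\end{equation}
The exponent $\frac52$ is larger than $2$, so that a layer has finite mass, and smaller than $3$, so that $\omega$ is a Muckenhoupt weight. Constants never depend on $\eps$, $x_0$ or $r$.

Theorem \ref{thB} comes with a description of the layer by a profile which exists for all times.

\begin{theorem}\label{thD}
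The family of Theorem \ref{thB} can be chosen so that the following holds. Let $\sigma\in\Sigma$ and $n=\nabla\Psi(\sigma)$. Let $u^0_\pm(t)$ and $h_\pm(t)$ be the one-sided values at $\sigma$ of $u^0(t)$ and $\cH(u^0(t))$. As $\eps\to0$, $u^\eps(t,\sigma+\eps yn)$ converges locally uniformly on $]0,\infty[\times\R$ to a unit field $\cU(t,y)$, of class $C^1$ in $y$, such that
\begin{equation}\label{layer}
\D_t\cU=A_{\cU}\Big(\D_y^2\cU+h_\pm-\big((\cU-u^0_\pm)\cdot n\big)n\Big)\qquad\text{for }\pm y>0 .
\end{equation}
For $0<t\le T$ one has $\|\cU(t)-u^0_\pm(t)\|_{L^2(\R_\pm)}\le C_Tt^{1/4}$ and $|\D_y\cU|\le C_Tt^{-1/2}$.
\end{theorem}

Subsection \ref{sTools} collects three estimates. Subsection \ref{sRel} contains a relative energy inequality and the proof of Theorem \ref{thC}. In subsection \ref{sLayer} we show that every jump is carried by a self-similar layer of controlled size. In subsection \ref{sCons} we start the solutions, and in subsection \ref{sCont} we continue them up to any time.

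\subsection{Estimates for the field and for the parabolic system}\label{sTools}

We use the following known facts.

\begin{itemize}
\item[(F1)] $\bH$ is a Calder\'on-Zygmund operator with kernel $O(|x|^{-3})$, which commutes with translations and dilations. Its norm on $L^p(\R^3)$ is at most $Cp$ for $p\ge2$ \cite{St}. It is bounded on $L^2(\R^3,\omega\,dx)$, uniformly in $x_0$ and $r$, because these weights belong uniformly to the Muckenhoupt class $A_2$ \cite{CoF}.

\item[(F2)] $\cH$ is bounded on $H^1(\Omega)$ \cite{CF2}, and $\|\cH(f)\|_{1/2}\le C\|f\|_{1/2}$ \cite{MOV}. It is also bounded on the higher H\"older spaces of $\overline\Omega$, by the Schauder estimates for transmission problems.

\item[(F3)] Call \emph{regular} a solution of \eqref{LL} which lies in $W^{2,1}_p$ for all $p<\infty$. A smooth unit datum satisfying the Neumann condition generates a unique maximal regular solution. This solution is smooth on $\overline\Omega$ after the initial time, and it can be continued as long as $\|\nabla u\|_\infty$ stays bounded.
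\end{itemize}

For the local existence in (F3) see \cite{CF2}. The rest of (F3) follows from (F2) and the $L^p$ and Schauder estimates of \cite{So}, applied to the equation in the form
\begin{equation}\label{quasi}
\D_tu-\eps^2(I+u\wedge)\Delta u=\eps^2|\nabla u|^2u+A_u\cH(u).
\end{equation}
This system is parabolic, since the eigenvalues of $I+u\wedge$ are $1$ and $1\pm i$.

The first lemma shows that a layer creates a bounded field.

\begin{lemma}\label{field}
If $|f|\le2$ and $0<r\le1$, then
$$\|\cH(f)\|_\infty\le C\big(N_r(f)+\log(e+r^{1/2}\|f\|_{1/2})\big).$$
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega_\pm$ and write $f=f_1+f_2$ with $f_1=f\one_{B(x_0,2r)}$. On $B(x_0,r)$, the kernel bound and the Cauchy-Schwarz inequality give
$$|\cH(f_2)|\le C\|f\|_\omega\Big(\int_{|x|>2r}(|x|/r)^{5/2}|x|^{-6}dx\Big)^{1/2}\le CN_r(f).$$
For $s\le r$ the set $B(x_0,s)\cap\Omega_\pm$ has measure at least $cs^3$. By (F1), the mean of $|\cH(f_1)|$ over this set is at most $Cp(r/s)^{3/p}$. With (F2) we get
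$$|\cH(f)(x_0)|\le C\big(N_r(f)+p(r/s)^{3/p}+s^{1/2}\|f\|_{1/2}\big).$$
Put $\Lambda=e+r^{1/2}\|f\|_{1/2}$, and take $s=r\Lambda^{-2}$ and $p=2\log\Lambda$.
\end{proof}

\begin{lemma}\label{reg}
Let $u$ be a regular solution on $[s,t]$, let $0<r\le1$ and put $\theta=(r/\eps)^2$. Assume that $r\|\nabla u\|_\infty\le1$ and $\theta\|\cH(u)\|_\infty\le1$ on $[s,t]\cap[t-\theta,t]$. If $t-s<\theta$, assume also that $r^2\|\nabla^2u(s)\|_\infty\le1$. Then
$$r^{7/6}[\nabla u(t)]_{1/6}\le C_0,$$
where $C_0$ depends only on $\Omega$. Moreover $\tilde u(t',X)=u(t+\theta t',rX)$ is uniformly $\frac12$-H\"older in $t'$, and it is uniformly bounded in $W^{2,1}_6$ on the part of its domain where $t'\ge-\frac12$ and $X$ lies in any unit ball.
\end{lemma}

\begin{proof}
The domains $\Omega/r$ are uniformly smooth and $|\nabla\tilde u|\le1$. By \eqref{quasi},
$$\D_{t'}\tilde u-(I+\tilde u\wedge)\Delta\tilde u=g,\qquad|g|\le3 .$$
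The second term is the divergence of a bounded field. So the mean of $\tilde u$ against a bump function of width $\delta$ changes by $O(\delta)$ in a time $\delta^2$. This gives the H\"older continuity in time.

The coefficients therefore have a uniform modulus of continuity, and the local $L^6$ estimates of \cite{So} give the bound in $W^{2,1}_6$. If $t-s<\theta$, we apply them to $\tilde u$ minus its initial value, extended by zero to earlier times. Finally the gradient of a function of $W^{2,1}_6$ is $\frac16$-H\"older in space.
\end{proof}

\begin{lemma}\label{L2}
Let $u,a\in W^{2,1}_6$ be unit fields satisfying the Neumann condition. Put $w=u-a$ and $F=\D_tw-\eps^2(A_u\Delta u-A_a\Delta a)$. Then
\begin{multline*}
\frac12\frac d{dt}\|w\|_\omega^2+\frac{\eps^2}2\|\nabla w\|_\omega^2\le\eps^2\int\omega\Big(\frac12|\nabla u|^2+|\nabla a|^2\Big)|w|^2\\
+\Big(\frac{4\eps^2}r\|\nabla w\|_\omega+\|F\|_\omega\Big)\|w\|_\omega .
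\end{multline*}
\end{lemma}

\begin{proof}
We have $A_u\Delta u=\Delta u+|\nabla u|^2u+\sum_i\D_i(u\wedge\D_iu)$, and
\begin{gather*}
(|\nabla u|^2u-|\nabla a|^2a)\cdot w=\tfrac12(|\nabla u|^2+|\nabla a|^2)|w|^2,\\
u\wedge\D_iu-a\wedge\D_ia=u\wedge\D_iw+w\wedge\D_ia .
\end{gather*}
Multiply the equation for $w$ by $\omega w$ and integrate by parts. The terms containing $\nabla\omega$ are bounded by $2\eps^2\int|\nabla\omega||\nabla w||w|$. The remaining precession term is bounded by $\eps^2\int\omega|w||\nabla a||\nabla w|$, and $|w||\nabla a||\nabla w|\le\frac12|\nabla w|^2+\frac12|\nabla a|^2|w|^2$.
\end{proof}

\subsection{A relative energy estimate}\label{sRel}

The next estimate uses no derivative of the limit solution and no pointwise bound on $\nabla u$.

\begin{proposition}\label{rel}
Let $v$ be a unit solution of $\D_tv=A_v\cH(v)$ and let $u$ be a regular solution of \eqref{LL} on $[s,t]$. For $\eps\le r\le1$ put $D_\omega=\|u-v\|^2_\omega+\eps^2\|\nabla u\|_\omega^2$. Then, for every $K\in L^\infty(s,t;H^1\cap L^\infty)$,
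\begin{equation}\label{relin}
D_\omega(t)\le D_\omega(s)+C\int_s^t\Big((1+\|K\|_\infty)D_\omega+\eps^2\|\nabla K\|_\omega^2+\|\cH(v)-K\|_\omega^2\Big).
\end{equation}
The same holds for weak solutions, with $\omega=1$ and $s=0$.
\end{proposition}

\begin{proof}
Put $w=u-v$ and $\tau=\frac12(\D_tu-u\wedge\D_tu)-P_u\cH(u)$. The field $\tau$ is orthogonal to $u$, and $\D_tu=A_u(\tau+\cH(u))$. Put also
$$z=\D_tu-A_uK=A_u(\tau+\cH(u)-K).$$
For a regular solution $\tau=\eps^2P_u\Delta u$, and an integration by parts gives
\begin{equation}\label{exch}
\frac d{dt}\frac{\eps^2}2\|\nabla u\|_\omega^2=\eps^2\int\omega\,\nabla u:\nabla(A_uK)-\int\omega\,\tau\cdot z-\eps^2\sum_i\int\D_i\omega\,\D_iu\cdot z .
\end{equation}

For a weak solution, take $\phi=u\wedge\psi$ in \eqref{weak}, where $\psi\in H^1\cap L^\infty$ is orthogonal to $u$. This gives $\int\tau\cdot\psi=-\eps^2\int\nabla u:\nabla\psi$. Furthermore
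$$\frac d{dt}\|\bH\overline u\|^2_{L^2(\R^3)}=-2\int_\Omega\cH(u)\cdot\D_tu,\qquad\frac12|\D_tu|^2=(\tau+\cH(u))\cdot\D_tu .$$
So the energy inequality says that $\frac{\eps^2}2(\|\nabla u(t)\|^2-\|\nabla u(0)\|^2)\le-\int_0^t\!\int\tau\cdot\D_tu$. Choosing $\psi=A_uK$, we recover \eqref{exch} with $\omega=1$, as an inequality integrated over $[0,t]$.

Now $\tau\cdot z=|\tau|^2+\tau\cdot A_u(\cH(u)-K)$. We also have $|\nabla(A_uK)|\le C(|K||\nabla u|+|\nabla K|)$ and $\eps|\nabla\omega|\le2\omega$. By (F1), $\|\cH(u)-K\|_\omega\le C\|w\|_\omega+\|\cH(v)-K\|_\omega$. Hence the right side of \eqref{exch} is at most $-\frac12\|\tau\|_\omega^2$ plus a constant times the integrand of \eqref{relin}.

Finally $\D_tw=A_u\tau+A_u\cH(w)+(A_u-A_v)\cH(v)$ and $|w|\le2$. Writing $\cH(v)=K+(\cH(v)-K)$ in the last term, we get
$$\frac12\frac d{dt}\|w\|^2_\omega\le\frac12\|\tau\|_\omega^2+C(1+\|K\|_\infty)\|w\|_\omega^2+C\|\cH(v)-K\|_\omega^2 .$$
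Adding the two estimates gives \eqref{relin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $M(t)\ge0$ be bounded and measurable. Let $\pi_M$ be the nearest point projection on the ball of radius $M$ of $\R^3$, which is $1$-Lipschitz. Take $K=\pi_M\cH(u^\eps)$ and put $\tilde D=D+\eps^2$. By (F2), $\eps^2\|\nabla K\|^2\le C\tilde D$. Moreover
$$\|\cH(u^0)-K\|\le\|(|\cH(u^0)|-M)_+\|+\|u^\eps-u^0\| .$$
Proposition \ref{rel} gives
$$\tilde D(t)\le\tilde D(0)+C\int_0^t\Big((1+M)\tilde D+\|(|\cH(u^0)|-M)_+\|^2\Big).$$
For (i), take $M=\|\cH(u^0)\|_\infty$ and apply Gronwall's lemma.

For (ii), the $L^p$ bounds of (F1) give $\int_\Omega e^{c|\cH(u^0)|}\le C$ for some $c>0$. So the last term is at most $Ce^{-cM}$. Take $M=c^{-1}\log_+(1/\tilde D)$, which is bounded since $\tilde D\ge\eps^2$. Then $\tilde D$ is bounded by the solution of $G'=CG(1+\log_+(1/G))$ with $G(0)=\tilde D(0)$. This solution is at most $e^{1+Ct}G(0)^{\exp(-Ct)}$.
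\end{proof}

\subsection{Construction of the internal layers}\label{sLayer}

The field $f(x/\sqrt t)$ solves $\D_tu=A_u\D_x^2u$ if and only if
\begin{equation}\label{ss}
A_ff''=-\tfrac y2f' .
\end{equation}
The constant $\frac23$ below is small enough for the stability estimate of subsection \ref{sRem}.

\begin{proposition}\label{prof}
Under the assumptions of Theorem \ref{thB}, there is a smooth map $f:\Sigma\times\R\to\Sp$ which solves \eqref{ss} in $y$ and satisfies
\begin{equation}\label{size}
|f'(\sigma,y)|^2\le\tfrac23\,e^{-y^2/4}\le\tfrac23\sech^2(y/2).
\end{equation}
Moreover $f(\sigma,y)-u_0^\pm(\sigma)$ and all its derivatives are $O(e^{-y^2/9})$ as $y\to\pm\infty$.
\end{proposition}

\begin{proof}
\step1{The solutions of \eqref{ss}, following \cite{GL1}.}
Let $(m,e_1,e_2)$ be a direct orthonormal frame and let $\xi=\xi_1e_1+\xi_2e_2$. Put $q(y)=(\xi_1+i\xi_2)e^{-(1-i)y^2/8}$ and solve the linear system
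$$f'=\re(\overline qE),\qquad E'=-qf,\qquad f(0)=m,\quad E(0)=e_1+ie_2 .$$
The frame $(f,\re E,\im E)$ stays direct and orthonormal. In this frame $f'$ and $P_ff''$ are represented by $q$ and $q'$, and $A_f$ acts on tangent vectors as multiplication by $1+i$. Since $(1+i)q'=-\frac y2q$, the function $f=f_{m,\xi}$ solves \eqref{ss}.

This function depends smoothly on $(m,\xi)\in T\Sp$ and satisfies $|f'|=|\xi|e^{-y^2/8}$. It has limits at $\pm\infty$, which it approaches, with all derivatives, at the rate $e^{-y^2/9}$. Also $f_{m,\xi}(-y)=f_{m,-\xi}(y)$. By rotation invariance and iteration of the linear system,
\begin{equation}\label{limits}
f_{m,\xi}(\pm\infty)=\alpha(\lambda)\,m\pm\beta(\lambda)\,\xi,\qquad\lambda:=2\pi|\xi|^2 .
\end{equation}
Here $\alpha$ and $\beta$ are entire, $\alpha$ is real on the real axis, and complex numbers act on $m^\perp$ through $i=m\wedge$.

\step2{A series for $\alpha$.}
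Take $\xi=|\xi|e_1$. The functions $F=f\cdot m$ and $Z=E\cdot m$ solve $F'=\re(\overline qZ)$, $Z'=-qF$, with $F(0)=1$ and $Z(0)=0$. Iterating gives
$$\alpha=F(+\infty)=\sum_{k\ge0}(-1)^k\int_{0<y_1<\dots<y_{2k}}\ \prod_{j=1}^k\re\big(\overline{q(y_{2j})}\,q(y_{2j-1})\big)\,dy .$$
Since $\int_0^\infty|q|=\sqrt\lambda$, this reads
\begin{equation}\label{series}
\alpha(\lambda)=\sum_{k\ge0}(-1)^k\mu_k\frac{\lambda^k}{(2k)!},\qquad\mu_k=\mathbb E\prod_{j=1}^k\cos(\phi_{2j}-\phi_{2j-1}).
\end{equation}
Here $\phi_1<\dots<\phi_{2k}$ is the ordered sample of $2k$ independent copies of $\phi=\mathcal N^2/2$, with $\mathcal N$ standard normal. In particular $|\mu_k|\le1$ and $\mu_1=|\mathbb Ee^{i\phi}|^2=1/\sqrt2$.

\step3{One has $\mu_2<0.637$ and $\mu_3>-0.03$.}
Let $M(y)\in SU(2)$ solve
$$M'=\frac12\begin{pmatrix}0&-\overline q\\ q&0\end{pmatrix}M,\qquad M(0)=I,$$
and let $(\psi_1,\psi_2)$ be its first column. The pair $(|\psi_1|^2-|\psi_2|^2,\,-2\overline\psi_1\psi_2)$ solves the same Cauchy problem as $(F,Z)$. Since $q$ is even, $M(-y)=JM(y)J$ with $J=\mathrm{diag}(1,-1)$. It follows that $\alpha$ is the upper left entry of $M(+\infty)M(-\infty)^{-1}$. Expanding this matrix in iterated integrals over $\R$, we find
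$$\mu_2\frac{\lambda^2}{24}=\frac1{16}\int_{y_1<y_2<y_3<y_4}q(y_1)\overline{q(y_2)}\,q(y_3)\overline{q(y_4)}\,dy=\frac{\lambda^2}2\,\mathcal P(2+2i,2-2i).$$
Here $\mathcal P(z,z')$ is the integral of $g_z(y_1)g_{z'}(y_2)g_z(y_3)g_{z'}(y_4)$ over the same cone, and $g_z(y)=(2\pi z)^{-1/2}e^{-y^2/2z}$.

For $z,z'>0$, this integral is the probability that the three Gaussian variables $y_{j+1}-y_j$ are positive. Their correlations are $-z'/(z+z')$, $-z/(z+z')$ and $0$. The classical orthant formula in dimension three gives
$$\mathcal P(z,z')=\frac18-\frac1{4\pi}\Big(\arcsin\frac z{z+z'}+\arcsin\frac{z'}{z+z'}\Big).$$
Both sides are holomorphic for $\re z>0$, $\re z'>0$, since $z/(z+z')$ then avoids $]-\infty,0]\cup[1,\infty[$. Therefore
$$\mu_2=\frac32-\frac6\pi\re\arcsin\frac{1+i}2=\frac32-\frac6\pi\arcsin\frac{\sqrt5-1}{2\sqrt2}=0.6362\ldots$$

For $\mu_3$ we use $\prod x_j\ge1-\sum(1-x_j)$ for $x_j\in[-1,1]$, and $1-\cos x\le\frac34x$ for $x\ge0$. Thus $\mu_3\ge1-\frac34\mathbb EL$, where $L=\sum_{j=1}^3(\phi_{2j}-\phi_{2j-1})$. Now $L$ is the measure of the set of $x>0$ which are exceeded by an odd number of the six variables. Let $\kappa(x)=\mathbb P(\phi>x)\le e^{-x}/\sqrt{\pi x}$. Then
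$$\mathbb EL=\int_0^\infty\frac{1-(1-2\kappa)^6}2\,dx\le\frac34+6\int_{3/2}^\infty\kappa\,dx\le\frac34+\frac{6e^{-3/2}}{\sqrt{3\pi/2}}<1.37 .$$
Hence $\mu_3>-0.03$.

\step4{Choice of the parameters.}
Let $\lambda_1=4\pi/3$, which corresponds to $|\xi|^2=\frac23$. In \eqref{series} we bound separately the terms $k=1,2,3$ and the tail $k\ge4$. This gives
\begin{align*}
\alpha'(\lambda)&\le-0.353+0.223+0.003+0.008<0\qquad(0\le\lambda\le\lambda_1),\\
\alpha(\lambda_1)&\le1-1.4809+0.4658+0.0031+0.0081<0 .
\end{align*}
So $\alpha$ is a diffeomorphism from some interval $[0,\lambda_*]$ onto $[0,1]$, with $\lambda_*<\lambda_1$. Since $\alpha^2+\frac\lambda{2\pi}|\beta|^2=1$ and $\alpha'(0)<0$, the function $\beta$ does not vanish on $[0,\lambda_*]$.

On a component of type (a), put $m=(u_0^++u_0^-)/|u_0^++u_0^-|$. On a component of type (b), the plane bundle $(u_0^+)^\perp$ has Euler number $2\deg u_0^+=0$, and we let $m$ be a smooth unit section of it. In both cases put
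$$\lambda=\alpha^{-1}\big(\tfrac12|u_0^++u_0^-|\big),\qquad\xi=\tfrac12\beta(\lambda)^{-1}(u_0^+-u_0^-).$$
Then $(m,\xi)$ is a smooth map from $\Sigma$ to $T\Sp$, and $2\pi|\xi|^2=\lambda<\lambda_1$. By \eqref{limits}, $f=f_{m,\xi}$ has the limits $u_0^\pm$. The last inequality in \eqref{size} is $\cosh(y/2)\le e^{y^2/8}$.
\end{proof}

\subsection{Construction of $u^\eps$}\label{sCons}

Subsections \ref{sApp} and \ref{sRem} concern Theorem \ref{thB}. Subsection \ref{sData} concerns Theorem \ref{thA}.

\subsubsection{An approximate solution}\label{sApp}

Let $0<\eps\le1$ and $0<t\le t_1$, where $t_1\le d_0^2/4$ will be chosen small. The width of the layer is $\ell:=\eps\sqrt t$. Put $y=\Psi/\ell$ near $\Sigma$ and $y=d/\ell$ near $\Gamma$. For $\sigma\in\Gamma$ put $f(\sigma,y)=u_0(\sigma)$. Let $u_0^\sharp(x)$ be the trace of $u_0$ at $\sigma(x)$ from the side of $x$. Define
$$b=\zeta\,\big(f(\sigma(x),y)-u_0^\sharp\big),\qquad\tilde a=u^0+b-(1-\chi(y))(u^0-u_0^\sharp),\qquad a=\tilde a/|\tilde a| ,$$
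with $\tilde a=u^0$ where $d\ge2d_0$. For $|y|\le1$ one has $a=f(\sigma(x),y)$. So $a$ is smooth across $\Sigma$ and satisfies the Neumann condition. Let $\zeta_\Sigma$ be equal to $\zeta$ on the part of the tubular neighborhood which surrounds $\Sigma$, and to $0$ elsewhere.

\begin{lemma}\label{app}
For small $t_1$ the field $a$ is well defined and tends to $u_0$ locally uniformly in $\overline\Omega\setminus\Sigma$ as $t\to0$. With $\cR=\D_ta-A_a(\eps^2\Delta a+\cH(u^0))$, one has
\begin{gather}
|a-u^0|+\ell|\nabla a|+\ell^2|\nabla^2a|\le C(e^{-d/\ell}+\ell),\qquad|a-u^0|\le Ce^{-d/\ell},\label{a1}\\
\ell|\nabla a|\le\sqrt{2/3}\;\zeta_\Sigma\sech(\Psi/2\ell)+C\sqrt t,\label{a2}\\
|\cR|\le C(1+\eps t^{-1/2})e^{-d/\ell}+C\eps^2 .\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cO$ be the class of functions $g$ on $\Omega\setminus\Sigma$, depending on $(t,\eps)$, such that $|(t\D_t)^j(\ell\nabla)^kg|\le C_{jk}e^{-d/\ell}$ for all $j,k$. Let $\cO_1=t\cO+\ell\cO$. By Proposition \ref{prof}, $b$ and its products with powers of $y$ belong to $\cO$.

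On each side of $S$, the function $u^0-u_0^\sharp$ is smooth and vanishes for $t=d=0$. Since $d=\ell|y|$, it follows that $\tilde a-u^0-b\in\cO_1$. Since $f$ and $u_0^\sharp$ are unit fields,
$$|u^0+b|^2-1=2(u^0-u_0^\sharp)\cdot b+(\zeta^2-\zeta)|f-u_0^\sharp|^2\in\cO_1 .$$
Hence $a$ is well defined for small $t_1$, and $a-u^0-b\in\cO_1$. As $t+\ell\le2\sqrt t$, this and \eqref{size} give \eqref{a1}, \eqref{a2} and the convergence to $u_0$.

We also have $\eps^2/\ell^2=1/t$ and $\eps^2/\ell=\ell/t=\eps t^{-1/2}$. Up to errors bounded by the right side of \eqref{a3}, we therefore get
$$\D_ta\simeq A_{u^0}\cH(u^0)-\frac y{2t}\zeta f',\qquad\eps^2\Delta a\simeq\frac1t\zeta f'',\qquad A_a\cH(u^0)\simeq A_{u^0}\cH(u^0).$$
Finally $|a-f|\le C(t+\ell+d)$ on the support of $\zeta$, so that $t^{-1}\zeta A_af''\simeq t^{-1}\zeta A_ff''$. The terms of order $1/t$ in $\cR$ now cancel by \eqref{ss}.
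\end{proof}

\subsubsection{Estimates for the remainder}\label{sRem}

\begin{proposition}\label{short}
There is $t_1>0$ such that, for every $\eps\in\,]0,1]$, \eqref{LL} has a solution $u^\eps\in C^\infty(]0,t_1]\times\overline\Omega)$ with the following properties. For $w=u^\eps-a$, $0<t\le t_1$ and $\ell\le r\le1$,
\begin{gather}
\|w(t)\|_\omega^2+\eps^2\int_{t/2}^t\|\nabla w\|_\omega^2\le Cr^2\ell\,(t+\ell)^2,\label{w1}\\
\ell^2\|\nabla u^\eps(t)\|_\infty^2\le\tfrac34,\qquad\|\cH(u^\eps(t))\|_\infty\le C,\qquad\|w(t)\|_\infty\le Ct^{1/32}.\label{w2}
\end{gather}
\end{proposition}

\begin{proof}
For $0<t_0<t_1$, let $u$ be the regular solution with $u(t_0)=a(t_0)$, and let $w=u-a$. We work on the maximal subinterval $[t_0,t']$ of $[t_0,t_1]$ on which
\begin{equation}\label{boot}
\ell\,\|\nabla w\|_\infty\le\eta ,
\end{equation}
where $\eta>0$ is small. No constant below depends on $t_0$. By \eqref{a2}, the first bound in \eqref{w2} holds on this interval if $\eta$ and $t_1$ are small. Moreover
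\begin{equation}\label{pot}
\eps^2\Big(\frac12|\nabla u|^2+|\nabla a|^2\Big)\le\frac1t\Big(\zeta_\Sigma\sech^2(\Psi/2\ell)+C(\eta+\sqrt{t_1})\Big).
\end{equation}

\step1{A bound for the potential.}
We use the ground state of the P\"oschl-Teller potential. Let $B=\frac5{4\ell}\,\zeta_\Sigma\tanh(\Psi/2\ell)\nabla\Psi$. Then
$$\dv B-|B|^2\ge\frac{35}{16\ell^2}\,\zeta_\Sigma\sech^2(\Psi/2\ell)-\frac{25}{16\ell^2}-\frac C\ell .$$
Expand $0\le\sum_i\int\omega|\D_iw+B_iw|^2$ and integrate the cross term by parts. After multiplication by $\frac{16}{35}\eps^2$, this gives
\begin{equation}\label{hardy}
\frac1t\int\omega\,\zeta_\Sigma\sech^2(\Psi/2\ell)\,|w|^2\le\frac{16}{35}\eps^2\|\nabla w\|_\omega^2+\Big(\frac5{7t}+\frac{C\eps}{r\sqrt t}\Big)\|w\|^2_\omega .
\end{equation}
What matters is that $\frac{16}{35}<\frac12$ and $\frac57<\frac34$.

\step2{The weighted $L^2$ estimate.}
We apply Lemma \ref{L2}, in which
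$$F=A_u\cH(u-u^0)+(A_u-A_a)\cH(u^0)-\cR .$$
For $\ell\le r\le1$, (F1), \eqref{weights} and Lemma \ref{app} give
$$\|F\|_\omega\le C\|w\|_\omega+Cr\eps^{1/2}(t^{1/4}+\eps t^{-1/4}).$$
Choose $\eta$ and $t_1$ so that $\frac57+C(\eta+\sqrt{t_1})\le0.74$, where $C$ is the constant in \eqref{pot}. Using \eqref{pot}, \eqref{hardy} and $\eps^2/r^2\le\eps/(r\sqrt t)$, we obtain
\begin{multline*}
\frac12\frac d{dt}\|w\|_\omega^2+\frac{\eps^2}{30}\|\nabla w\|_\omega^2\le\Big(\frac{0.74}t+C+\frac{C\eps}{r\sqrt t}\Big)\|w\|_\omega^2\\
+Cr\eps^{1/2}(t^{1/4}+\eps t^{-1/4})\|w\|_\omega .
\end{multline*}
The integral of $\eps/(r\sqrt s)$ over $]0,t]$ is $2\ell/r\le2$. Since $w(t_0)=0$ and $0.74+\frac14<1$, Gronwall's lemma gives
$$\|w(t)\|_\omega\le Cr\eps^{1/2}\,t^{0.74}\int_0^ts^{-0.74}(s^{1/4}+\eps s^{-1/4})\,ds\le Cr\ell^{1/2}(t+\ell).$$
Integrating the differential inequality from $\max(t_0,t/2)$ to $t$ gives the gradient term of \eqref{w1}, on that interval.

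\step3{Pointwise estimates.}
Take $r=\ell$. Then $N_\ell(w)\le C\sqrt t$, and $N_\ell(u-u^0)\le C$ by \eqref{a1}. Also $\ell^{1/2}\|u-u^0\|_{1/2}\le C$, because $\ell|\nabla u|\le1$. So Lemma \ref{field} gives $\|\cH(u)\|_\infty\le C$.

Lemma \ref{reg} now applies at time $t$ with $r=c\ell$ and $\theta=c^2t$, for a small fixed $c$. Its assumption on the initial value follows from \eqref{a1}. We get $\ell^{7/6}[\nabla w(t)]_{1/6}\le C$. Interpolating between $L^2$ and $C^{1,1/6}$ on balls of radius $\ell$, we find
$$\|w\|_\infty+\ell\|\nabla w\|_\infty\le CN_\ell(w)^{1/16}\le Ct^{1/32}.$$
Decrease $t_1$ so that $Ct_1^{1/32}\le\eta/2$. Then \eqref{boot} cannot become an equality. By (F3), the solution exists on $[t_0,t_1]$ and satisfies all the above estimates there.

Finally fix $\eps$ and let $t_0\to0$. By Lemma \ref{reg}, the solutions are bounded in $W^{2,1}_6$ on compact subintervals of $]0,t_1]$. A subsequence converges, locally uniformly together with the gradients, to a solution $u^\eps$ satisfying \eqref{w1} and \eqref{w2}. This solution is smooth by parabolic regularity.
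\end{proof}

By Lemma \ref{app} and \eqref{w2}, $u^\eps(t)\to u_0$ as $t\to0$ in the sense of Theorem \ref{thB}.

\subsubsection{Smooth data for an arbitrary jump}\label{sData}

Here $u^0$ is as in Theorem \ref{thA}. We prescribe the data at $t=-1$, so that the solution is smooth up to $t=0$. We first remove the degree by changing $u^0(-1)$ in a tube of radius $\rho:=\eps^{1/2}$. This costs $O(\eps^{1/2})$ in $L^2$, while the tube is wide at the scale $\eps$.

Extend the two restrictions of $v_*:=u^0(-1)$ to smooth unit fields near $\overline\Omega_\pm$. By Sard's theorem they have a common regular value $m_*\in\Sp$. Let $\exp$ be the exponential map of $\Sp$ at $-m_*$, and let $Y(m)$, with $|Y(m)|<\pi$, be its inverse for $m\ne m_*$. For $0\le s\le1$ put
$$\Pi(s,m)=\exp\big(s\,\chi(|m-m_*|/\rho)\,Y(m)\big).$$
This map is smooth, and $|\D_s^j\nabla_m^k\Pi|\le C_{jk}\rho^{-k}$. Moreover $\Pi(0,m)=-m_*$, and $\Pi(1,m)=m$ if $|m-m_*|\ge2\rho$.

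For small $\eps$, let $v^\eps$ be the solution of the limit system, and $u^\eps$ the regular solution of \eqref{LL}, with the data
\begin{equation}\label{data}
v^\eps(-1)=\Pi(1,v_*),\qquad u^\eps(-1)=\Pi\big(\chi(d/\eps),v_*\big).
\end{equation}
The second datum is smooth, and it is constant near $S$. At $t=-1$,
\begin{equation}\label{data2}
|u^\eps-v^\eps|+\eps|\nabla u^\eps|\le C(\one_{d\le2\eps}+\eps^{1/2}),\qquad\eps^2|\nabla^2u^\eps|\le C .
\end{equation}

\begin{lemma}\label{tube}
One has $\|v^\eps(-1)-v_*\|\le C\eps^{1/2}$. The solution $v^\eps$ is global, and on $[-1,T]$
\begin{equation}\label{vb}
\|\cH(v^\eps)\|_\infty+\eps^{1/4}\|v^\eps\|_{1/2}\le C_T .
\end{equation}
\end{lemma}

\begin{proof}
The fields $v^\eps(-1)$ and $v_*$ agree outside the set $\{|v_*-m_*|\le2\rho\}$. Since $m_*$ is a regular value, this set meets any ball of radius $s\ge\rho$ in a set of measure at most $C\rho^2s$. This gives the first assertion, and also $N_\rho(v^\eps-u^0)\le C$ at $t=-1$.

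By (F2) and the Cauchy-Lipschitz theorem, $v^\eps$ exists as long as $\|v^\eps\|_{1/2}$ is finite. The difference $w=v^\eps-u^0$ solves $\D_tw=A_{v^\eps}\cH(w)+(A_{v^\eps}-A_{u^0})\cH(u^0)$. So (F1) and Gronwall's lemma give $N_\rho(w)\le C_T$.

Let $\Lambda=e+\rho^{1/2}\|v^\eps\|_{1/2}$, so that $\Lambda(-1)\le C$. Lemma \ref{field}, applied to $w$ with $r=\rho$, gives $\|\cH(v^\eps)\|_\infty\le C_T\log\Lambda$. By (F2),
$$\|\D_tv^\eps\|_{1/2}\le C(1+\|\cH(v^\eps)\|_\infty)\|v^\eps\|_{1/2}.$$
Hence $\Lambda'\le C_T\Lambda\log\Lambda$, and $\Lambda\le C_T$.
\end{proof}

\subsection{Continuation}\label{sCont}

We treat the two families together.

\begin{itemize}
\item \emph{Case A.} The fields $u^\eps$ and $v^\eps$ are given by \eqref{data}, and $t_*=-1$.
\item \emph{Case B.} The field $u^\eps$ is given by Proposition \ref{short} and continued by (F3). We put $v^\eps=u^0$ and $t_*=t_1$.
\end{itemize}
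In both cases \eqref{vb} holds.

\begin{proposition}\label{cont}
For every $T>t_*$ there are $R$ and $\eps_T>0$ such that, for $\eps\le\eps_T$, the solution $u^\eps$ exists on $[t_*,T]$ and satisfies $\eps\|\nabla u^\eps\|_\infty<R$ there.
\end{proposition}

The idea is that at the scale $\eps$ the solution depends on one space variable only, and in one dimension a bounded energy prevents concentration.

\begin{proof}
\step1{The local energy is bounded as long as the solution exists.}
Let $K$ be the mollification at scale $\eps$ of $\cH(v^\eps)$, extended by zero. By \eqref{vb} and (F2), $\|K\|_\infty\le C_T$ and
$$|\cH(v^\eps)-K|+\eps|\nabla K|\le C_T(\one_{d\le\eps}+\delta),$$
where $\delta=\eps^{1/4}$ in Case A and $\delta=\eps$ in Case B. Let $r=\eps$ in Case A, and let $r\in[\eps,1]$ be arbitrary in Case B. By \eqref{weights}, the square of the $\omega$-norm of the right side is at most $C_T\eps r^2$. Proposition \ref{rel} then gives
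$$D_\omega(t)\le C_T\big(D_\omega(s)+\eps r^2\big)\qquad(s\le t\le T).$$

In Case A we take $s=-1$. By \eqref{data2}, $D_\omega(-1)\le C\eps^3$.

In Case B we average over $s\in[t'/2,t']$, where $t'=\min(t,t_1)$. By \eqref{a1} and \eqref{w1}, the mean of $D_\omega(s)$ is at most $C\eps r^2/\sqrt{t'}$. The same two estimates give $\|u^\eps-u^0\|^2_\omega\le Cr^2\ell$ for $t\le t_1$. Thus, for $0<t\le T$ and $\eps\le r\le1$,
\begin{equation}\label{EB}
t^{-1/2}\|u^\eps-u^0\|_\omega^2+t^{1/2}\eps^2\|\nabla u^\eps\|_\omega^2\le C_T\,\eps r^2 .
\end{equation}

In both cases we have obtained, for $t_*\le t\le T$ within the lifespan,
\begin{equation}\label{EN}
N_\eps(u^\eps-v^\eps)+N_\eps(\eps\nabla u^\eps)\le C_T .
\end{equation}

\step2{The first time at which the gradient is large.}
Let $R$ be large, depending on $T$, and suppose that the proposition fails for this $R$. By (F3) there are a sequence $\eps\to0$, times $T_\eps\in\,]t_*,T]$ and points $x_\eps\in\overline\Omega$ such that
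$$\eps|\nabla u^\eps|\le R\ \text{ on }[t_*,T_\eps]\times\overline\Omega,\qquad\eps|\nabla u^\eps(T_\eps,x_\eps)|=R .$$
By Lemma \ref{field}, \eqref{vb} and \eqref{EN}, we have $\|\cH(u^\eps)\|_\infty\le C_T\log R\le R^2$ on this interval.

So Lemma \ref{reg} applies at every time of $[t_*,T_\eps]$, with $r=\eps/R$ and $\theta=R^{-2}$. For its assumptions near $t_*$, we use \eqref{data2} in Case A, and \eqref{w2} on $[t_1/2,t_1]$ in Case B. We get
\begin{equation}\label{hold}
\eps^{7/6}[\nabla u^\eps(t)]_{1/6}\le C_0R^{7/6}.
\end{equation}

\step3{The limit at the scale $\eps$.}
We pass to subsequences freely. Let $T_\eps\to T^*$. If $d(x_\eps)/\eps\to\infty$, put $\hat x_\eps=x_\eps$ and let $e$ be any unit vector. Otherwise we may assume that $d(x_\eps)/\eps$ is bounded. We then put $\hat x_\eps=\sigma(x_\eps)$ and let $e$ be the limit of the unit normals to $S$ at these points.

Use the variable $X=(x-\hat x_\eps)/\eps$. The domains converge smoothly to a set $G$, which is $\R^3$ or a half-space bounded by $e^\perp$. The points corresponding to $x_\eps$ converge to some $X_0\in\overline G$. From now on $\omega=(1+|X|^2)^{-5/4}$.

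Let $I=[-1,T^*]$ in Case A and $I=\,]0,T^*]$ in Case B. Let $U^\eps$ be the rescaled solution, frozen after the time $T_\eps$. By Lemma \ref{reg}, $U^\eps$ and $\nabla U^\eps$ converge locally uniformly on $I\times\overline G$ to a unit field $U$ and to its gradient. The limit is locally in $W^{2,1}_6$ and satisfies the Neumann condition on $\D G$.

By \eqref{vb} and (F2), the rescalings of $v^\eps$ and $\cH(v^\eps)$ have oscillation $O(\eps^{1/4})$ on bounded sets, on each side of $\Sigma$. So their weak-$*$ limits $V$ and $h$ depend on $X$ only through the sign of $X\cdot e$.

By \eqref{EN} and \eqref{EB}, the rescalings of $u^\eps-v^\eps$, extended by zero, are bounded in $L^\infty(I;L^2(\omega))$. They converge weakly to $W=\one_G(U-V)$. By (F1), their images under $\bH$ converge weakly to $\bH W$. Hence
\begin{equation}\label{limeq}
\D_tU=A_U\big(\Delta U+h+\bH W\big)\ \text{ in }G,\qquad W=\one_G(U-V)\in L^\infty(I;L^2(\omega)).
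\end{equation}
The field $h+\bH W$ is bounded in $G$, since it is the weak limit of the rescalings of $\cH(u^\eps)$.

\step4{The limit depends only on $t$ and $X\cdot e$.}
For $X'\perp e$, the translate $\tilde U=U(t,X+X')$ also solves \eqref{limeq} and has the same bounds. Let $Z=U-\tilde U$. The difference of the two field terms is
$$A_U\bH(\one_GZ)+(A_U-A_{\tilde U})(h+\bH\tilde W),$$
and its $\omega$-norm is at most $C\|Z\|_\omega$. We apply Lemma \ref{L2} on $G$ with $\eps=r=1$. The integrations by parts are justified by multiplying $\omega$ by $e^{-\delta\sqrt{1+|X|^2}}$ and letting $\delta\to0$. We obtain
\begin{equation}\label{uniq}
\frac d{dt}\|Z\|_\omega^2\le\Big(3\max\big(\|\nabla U\|_\infty^2,\|\nabla\tilde U\|^2_\infty\big)+C\Big)\|Z\|_\omega^2 .
\end{equation}

In Case A, the map $\Pi(s,\cdot)$ is $C\eps^{-1/2}$-Lipschitz. On bounded sets of $X$, the field $v_*$ varies by $O(\eps)$ on each side of $\Sigma$. So \eqref{data} shows that $U(-1)$ depends only on $X\cdot e$. Thus $Z(-1)=0$, and $Z=0$ by \eqref{uniq}.

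In Case B, the rescalings of $a$ converge to a field $a^\infty$ which depends only on $t$ and $X\cdot e$. By \eqref{w1} with $r=\eps$, we have $\|U(t)-a^\infty(t)\|_\omega\le Ct^{5/4}$ for $t\le t_1$. Hence $\|Z(t)\|_\omega\le Ct^{5/4}$. By \eqref{w2}, $|\nabla U|^2\le\frac3{4t}$ for $t\le t_1$. So \eqref{uniq} gives, for $0<s<t\le t_1$,
$$\|Z(t)\|_\omega\le C(t/s)^{9/8}\|Z(s)\|_\omega\le Cs^{1/8}.$$
Letting $s\to0$, we get $Z=0$ up to $t_1$. By \eqref{uniq} again, $Z=0$ up to $T^*$.

\step5{The contradiction.}
At the time $T^*$ we have $|\nabla U(X_0)|=R$, and $[\nabla U]_{1/6}\le C_0R^{7/6}$ by \eqref{hold}. By Step 4, it follows that $|\nabla U|\ge R/2$ on the whole slab $\{X\in G:|(X-X_0)\cdot e|\le c/R\}$, where $c=(2C_0)^{-6}$. Therefore
$$\int_{B(X_0,1)\cap G}|\nabla U(T^*)|^2\ge c'R ,$$
where $c'>0$ depends only on $\Omega$. By \eqref{EN}, this integral is bounded by a constant $C_T$ which does not depend on $R$. This is impossible if $R$ was chosen larger than $C_T/c'$.
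\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Take the family of Case A. Proposition \ref{cont} and (F3) give the smoothness on $[0,T]\times\overline\Omega$ and the pointwise bound in \eqref{rateA}. By \eqref{data2} and Lemma \ref{tube}, $D(-1)\le C\eps$. Theorem \ref{thC}(i), applied from the time $-1$, gives the other bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take the family of Case B. Its existence, its smoothness and the pointwise bound follow from Propositions \ref{short} and \ref{cont}. The first bound in \eqref{rateB} is \eqref{EB} with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
In Case B, Steps 3 and 4 above now apply on any interval $]0,T]$, with $\hat x_\eps=\sigma$, $e=n$ and $G=\R^3$. The fields $V=u^0_\pm$, $h=h_\pm$ and $a^\infty$ do not depend on the subsequence. The argument of Step 4, applied to two limit points, shows that they coincide. So the whole family converges to a field $\cU(t,X\cdot n)$.

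The field $\bH W+(W\cdot n)n$ depends on $X$ only through $X\cdot n$, and its curl and divergence vanish. It is therefore constant in $X$. It belongs to $L^2(\omega)$ and $\omega$ is not integrable, so it is zero. Thus \eqref{limeq} is \eqref{layer}.

The bound on $\D_y\cU$ follows from \eqref{rateB}. Finally \eqref{EB} with $r=L\eps$ gives $\int_{|X|\le L}|W|^2\le C_TL^2t^{1/2}$ for all $L\ge1$. Since $W$ depends only on $t$ and $y=X\cdot n$, letting $L\to\infty$ gives $\int_\R|W|^2dy\le C_Tt^{1/2}$.
\end{proof}

\end{document}
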